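\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{noitemsep}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheoremstyle{numpar}{9pt}{9pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\newtheoremstyle{numthm}{9pt}{9pt}{\itshape}{}{\bfseries}{}{.5em}{\thmnumber{#2. }\thmname{#1}.}
\theoremstyle{numpar}
\newtheorem{para}{}[subsection]
\theoremstyle{numthm}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{corollary}[para]{Corollary}

\newcommand{\Grad}{\mathrm{Grad}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
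\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}

\title{Component lattices of stacks\\without finiteness hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constancy, finiteness and associativity theorems of Bu, Halpern-Leistner, Ibáñez Núñez and Kinjo describe the graded and filtered points of an algebraic stack that has finite cotangent weights or quasi-compact graded points. We prove versions of all three theorems that need neither hypothesis and contain the original statements.

In particular, every quasi-compact stack has only finitely many special faces with quasi-compact component, and the irreducible components of its stacks of graded and filtered points are quasi-compact and have finitely many isomorphism types. As a consequence, every smooth stack over a normal base has quasi-compact graded points. We characterize the components that are not quasi-compact by their monodromy. The total number of special faces is finite if the stabilizers have rank at most two. It can be infinite in rank three, even for a normal local complete intersection with a projective good moduli space.
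\end{abstract}

\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

\begin{para}[Overview]
Let $\cX$ be an algebraic stack with affine stabilizers. Its stacks of graded and filtered points,
\[
\Grad^n(\cX)=\mathrm{Map}(\mathrm B\Gm^n,\cX)\ ,\qquad
\Filt^n(\cX)=\mathrm{Map}(\mathbb A^n/\Gm^n,\cX)\ ,
\]
were introduced by Halpern-Leistner \cite{HL}. Bu, Halpern-Leistner, Ibáñez Núñez and Kinjo \cite{BHIK} index the connected components $\cX_\alpha$ and $\cX_\sigma^+$ of these stacks by the faces $\alpha$ and the cones $\sigma$ of the \emph{component lattice} of $\cX$. Every component is isomorphic to one indexed by a \emph{special} face or cone.

They prove three main theorems, on which intrinsic Donaldson--Thomas theory is built. The constancy and associativity theorems assume that $\cX$ has \emph{finite cotangent weights}. The finiteness theorem assumes that $\cX$ is quasi-compact and has \emph{quasi-compact graded points}, meaning that all the morphisms $\cX_\alpha\to\cX$ are quasi-compact. Both hypotheses can fail for stacks of finite type over a field \cite[\S5.3.5]{BHIK}. The second is known for quotient stacks and for stacks with a norm on graded points \cite[\S6.2.2]{BHIK}. It remains an assumption in later work, including work on smooth stacks; see \cite{BDIKP}, \cite[Definition~2.2]{BH} and \cite[\S1]{IN}.

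In this paper, we determine what is true without these hypotheses.
\end{para}

\begin{para}[The constancy theorem]
A face may contain infinitely many walls, so chambers need not exist. Theorem~\ref{thm-constancy} shows that they always exist locally on the stack of graded points. For any $\cX$ and any quasi-compact open substack $\cU\subset\Grad^n(\cX)$, there is a finite hyperplane arrangement in $\Q^n$ such that restriction to a cocharacter off the walls embeds $\cU$ as an open substack of $\Grad(\cX)$. The part of $\Filt(\cX)$ over this open substack depends only on the chamber. A statement about whole components, which extends \cite[Theorem~6.1.2]{BHIK} to all stacks, is given in Theorem~\ref{thm-global}.
\end{para}

\begin{para}[The finiteness theorem]
Our principal result is Theorem~\ref{thm-finiteness}. It says that for \emph{every} quasi-compact stack $\cX$:
\begin{enumerate}
\item there are only finitely many special faces and special cones whose components are quasi-compact, with finitely many morphisms between them;
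\item the irreducible components of all the stacks $\Grad^n(\cX)$ and $\Filt^n(\cX)$ are quasi-compact, and have finitely many isomorphism types.
\end{enumerate}
The finiteness theorem \cite[Theorem~6.2.3]{BHIK} is the case of (i) in which all components are assumed to be quasi-compact. Our proof does not use that theorem.

We also identify the components left out of (i). By Theorem~\ref{thm-monodromy}, the stack $\cX_\alpha$ fails to be quasi-compact exactly when $\alpha$ has an infinite orbit under an automorphism of a special face containing it. This yields a converse to \cite[Theorem~6.2.3]{BHIK}.
\end{para}

\begin{para}[Associativity and real filtrations]
We construct a stack of filtrations indexed by any partially ordered finite-dimensional $\Q$-vector space, and show that it is algebraic. Theorem~\ref{thm-assoc} identifies a filtration, together with a filtration of its associated graded point, with a lexicographically ordered filtration. This holds for every stack and on every component, and it extends the Hall category and \cite[Theorem~6.3.6]{BHIK} to all stacks. Stacks of real filtrations are likewise always algebraic (Theorem~\ref{thm-real}).
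\end{para}

\begin{para}[Smooth stacks and counterexamples]
Part (ii) of the finiteness theorem implies that \emph{a smooth stack over a normal base has quasi-compact graded points} (Theorem~\ref{thm-smooth}). If it is quasi-compact, it therefore has finitely many special faces. The same holds for rationally smooth complex stacks. By contrast, two ordinary double points are enough to destroy the quasi-compactness of graded points.

One might hope that every quasi-compact stack has finitely many special faces. We prove this when the stabilizers have rank at most two (Theorem~\ref{thm-rank-two}). We disprove it in rank three, with a normal local complete intersection whose good moduli space is $\mathbb P^2\times\mathbb P^2$ (Theorem~\ref{thm-example}). Thus the restriction in (i) cannot be dropped, and `irreducible' cannot be replaced by `connected' in (ii).
\end{para}

\begin{para}[Related work]
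The deformation argument in Lemma~\ref{lem-comparison} is that of \cite[Lemma~5.4.4]{BHIK}. Our main new tools are Lemma~\ref{lem-relations} and the atlases of \S\ref{sec-atlases}. Attractors for arbitrary monoids of characters are studied for algebraic spaces by Mayeux \cite{Ma}, and irrational cones appear in Odaka \cite{Od}. The passage from iterated filtrations to multi-indexed ones by gluing goes back to \cite[\S3.4]{HL}; see also \cite[Proposition~5.22]{KPS}.

The prototype for our results on monodromy is the fact that a torus over a normal noetherian scheme is isotrivial, while a torus over a nodal curve need not be \cite[Exposé~X]{SGA3}. Such a torus underlies the first example of \cite[\S5.3.5]{BHIK}, which is reducible. Our normal examples use gerbes in the spirit of Mumford's non-torsion Brauer class \cite[1.11\,b)]{Gr}.
\end{para}

\begin{para}[Conventions]\label{conventions}
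We keep the standing assumptions of \cite{BHIK}. The base $S$ is a quasi-separated, locally noetherian algebraic space. A \emph{stack} is an algebraic stack, quasi-separated and locally of finite type over $S$, with affine stabilizers and separated inertia. Quasi-compact stacks are thus noetherian. The letters $E,F,G$ denote finite-dimensional $\Q$-vector spaces. Hyperplane arrangements are finite, and faces and cones are counted up to isomorphism.
\end{para}

\section{Ordered filtrations}

\subsection{Graded and filtered points}

\begin{para}
We fix a stack $\cX$, and collect the results of \cite{BHIK} that we need.
\end{para}

\begin{para}[Graded points]
Put $T_F=\Spec\Z[F^\vee]$. The stack $\Grad^F(\cX)=\mathrm{Map}(\mathrm BT_F,\cX)$ has a representable morphism $\mathrm{tot}$ to $\cX$. Its geometric points are pairs $(x,\varphi)$, where $x$ is a geometric point of $\cX$ and $\varphi\colon T_F\to\Aut(x)$ is a homomorphism. A linear map $f\colon E\to F$ induces a morphism
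\[
f^*\colon\Grad^F(\cX)\longrightarrow\Grad^E(\cX)\ ,\qquad (x,\varphi)\longmapsto(x,\varphi f)\ ,
\]
which is an open and closed immersion if $f$ is surjective. The stack $\Grad^n(\cX)$ is open and closed in $\Grad^{\Q^n}(\cX)$, and the two have the same components up to rescaling. See \cite[\S3.1]{BHIK}.
\end{para}

\begin{para}[Faces]\label{par-faces}
A \emph{face} $(F,\alpha)$ is a connected component $\cX_\alpha\subset\Grad^F(\cX)$. For $f\colon E\to F$, we write $\alpha f$ for the face whose component contains $f^*(\cX_\alpha)$. A morphism $\beta\to\alpha$ is a linear map $f$ with $\beta=\alpha f$.

For $(x,\varphi)$ in $\cX_\alpha$, the characters of the image of $\varphi$ form a finitely generated subgroup $L_\alpha\subset F^\vee$, which depends only on $\alpha$. The face is \emph{non-degenerate} if $L_\alpha$ spans $F^\vee$; see \cite[\S3.3.10 and Theorem~3.3.11]{BHIK}. In that case, $\varphi f$ is trivial only for $f=0$, morphisms out of $\alpha$ are injective, restrictions of $\alpha$ to subspaces are non-degenerate, and $\Aut(\alpha)$ embeds in $\GL(L_\alpha)\simeq\GL(\dim F,\Z)$.

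A non-degenerate face $\alpha$ is \emph{special} if every morphism $\alpha\to\beta$ to a non-degenerate face that induces an isomorphism $\cX_\beta\to\cX_\alpha$ is invertible. By \cite[Theorem~4.1.5]{BHIK}, every face has a universal morphism $\alpha\to\alpha^{\mathrm{sp}}$ to a special face, and $\cX_{\alpha^{\mathrm{sp}}}\to\cX_\alpha$ is an isomorphism.
\end{para}

\begin{para}[Tangent weights]
On $\Grad^F(\cX)$, there is a decomposition $\mathrm{tot}^*\LL_{\cX/S}=\bigoplus_{w\in F^\vee}\LL_w$. For an open substack $\cU$, put
\[
W(\cU)=\{w\in F^\vee\setminus\{0\}\mid\tau^{\geq0}(\LL_{-w}|_\cU)\neq0\}\ .
\]
This set is finite if $\cU$ is quasi-compact, because the cohomology sheaves are coherent. The stack $\cX$ has \emph{finite cotangent weights} if each $W(\cX_\alpha)$ is finite up to positive scaling.
\end{para}

\begin{para}[Cone filtrations]\label{par-cones}
For a polyhedral cone $C\subset F$ of full dimension, there is a stack
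\[
\Filt^C(\cX)=\mathrm{Map}(\Spec\Z[C^\vee]/T_F,\cX)\ .
\]
It has morphisms $\mathrm{ev}_1$ to $\cX$ and $\gr$ to $\Grad^F(\cX)$, and $\gr$ has a section $\mathrm{sf}$. We use the following facts.
\begin{enumerate}[label=(\alph*)]
\item The morphism $\gr$ is quasi-compact. Each interior point of $C$ gives an action of the monoid $\mathbb A^1$ on $\Filt^C(\cX)$ in which $0$ acts by $\mathrm{sf}\circ\gr$, so that $\gr$ is an \emph{$\mathbb A^1$-action retract}. Every point $p$ specializes to $\mathrm{sf}(\gr(p))$. See \cite[\S3.1.3, Theorem~5.1.4 and Lemma~5.1.12]{BHIK}.
\item The cotangent complex of the derived version of $\Filt^C(\cX)$, pulled back along $\mathrm{sf}$, is identified through $\mathrm{ev}_1$ with the quotient $\bigoplus_{w\in C^\vee}\LL_{-w}$ of $\mathrm{tot}^*\LL_{\cX/S}$ \cite[Theorem~5.2.4]{BHIK}.
\item Given two $\mathbb A^1$-action retracts onto the same stack, an étale $\mathbb A^1$-equivariant morphism between them over that stack is an isomorphism \cite[Lemma~5.2.6]{BHIK}.
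\end{enumerate}
For a pair $\sigma=(C,\alpha)$, put $\cX_\sigma^+=\gr^{-1}(\cX_\alpha)\subset\Filt^C(\cX)$. The pair is a \emph{special cone} if $\alpha$ is special and there is no strictly larger cone $\sigma'=(C',\alpha)$ for which $\cX_{\sigma'}^+\to\cX_\sigma^+$ is an isomorphism.
\end{para}

\subsection{Filtrations indexed by an order}

\begin{para}
We now allow the monoid $C^\vee$ to be replaced by one that need not be finitely generated or closed.
\end{para}

\begin{para}[Orders]
An \emph{order} on $F^\vee$ is a submonoid $M\subset F^\vee$, stable under positive rational scaling, with $M\cap(-M)=\{0\}$. The finitely generated orders are the duals $C^\vee$ of the cones above. Define
\[
\Filt^M(\cX)=\operatorname*{colim}_{C^\vee\subset M}\Filt^C(\cX)\ ,
\]
a filtered colimit, computed on affine test schemes. It inherits the morphisms $\mathrm{ev}_1$, $\gr$ and $\mathrm{sf}$. The order $M=\{0\}$ gives $\Grad^F(\cX)$. For an open substack $\cU\subset\Grad^F(\cX)$, write
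\[
\cU_M^+=\gr^{-1}(\cU)\subset\Filt^M(\cX)\ .
\]

Let $N$ be an order on $E^\vee$. A linear map $f\colon E\to F$ with $wf\in N$ for all $w\in M$ induces a morphism $f^*\colon\Filt^M(\cX)\to\Filt^N(\cX)$ over $\cX$. We call $f\colon(E,N)\to(F,M)$ \emph{strict} if moreover $wf\neq0$ for all non-zero $w\in M$. In that case $f^*$ commutes with $\gr$.
\end{para}

\begin{lemma}\label{lem-comparison}
Let $\cU\subset\Grad^F(\cX)$ be open, and let $f\colon E\to F$ be linear.
\begin{enumerate}
\item If $wf\neq0$ for all $w\in W(\cU)$, then $f^*\colon\cU\to\Grad^E(\cX)$ is étale.
\item Suppose that $f\colon(E,N)\to(F,M)$ is strict, and that every $w\in W(\cU)$ with $wf\in N$ lies in $M$. If $f^*$ maps $\cU$ isomorphically onto an open substack $\cV$, then $\cU_M^+\to\cV_N^+$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $M$ and $N$ be finitely generated orders satisfying the first sentence of (ii). By \S\ref{par-cones}(b), the relative cotangent complex of the derived version of $\cU_M^+\to\Filt^N(\cX)$ pulls back along $\mathrm{sf}$ to
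\[
\bigoplus_{wf\in N,\ w\notin M}\LL_{-w}[1]\ .
\]
No index in this sum is zero or lies in $W(\cU)$, so on $\cU$ the sum is concentrated in degrees $\leq-2$. By Nakayama's lemma, the relative cotangent complex is concentrated in these degrees on a neighbourhood of $\mathrm{sf}(\cU)$. By \S\ref{par-cones}(a), this neighbourhood is all of $\cU_M^+$. Hence the classical morphism $\cU_M^+\to\Filt^N(\cX)$ is étale. Taking $M$ and $N$ to be zero proves (i).

For (ii), choose an interior point $v$ of the cone dual to $N$. By strictness, $f(v)$ is an interior point of the cone dual to $M$. The étale morphism $\cU_M^+\to\cV_N^+$ is equivariant for the $\mathbb A^1$-actions given by $f(v)$ and $v$, and both sides retract onto $\cU\simeq\cV$. It is an isomorphism by \S\ref{par-cones}(c).

For general $M$ and $N$, the assertion is local on $\cU$, so we may assume that $W(\cU)$ is finite. Consider the pairs of finitely generated orders $M_0\subset M$ and $N_0\subset N$ with $M\cap W(\cU)\subset M_0$ and $M_0f\subset N_0$. Each pair satisfies the hypotheses of (ii). These pairs form a directed set that is cofinal in both colimits, so the result follows.
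\end{proof}

\begin{theorem}\label{thm-algebraic}
For every order $M$ on $F^\vee$, the functor $\Filt^M(\cX)$ is a stack as in \S\ref{conventions}. If\/ $\cU\subset\Grad^F(\cX)$ is open and $M'$ is the order generated by $M\cap W(\cU)$, then $\cU_{M'}^+\to\cU_M^+$ is an isomorphism.
\end{theorem}

\begin{proof}
The second statement is Lemma~\ref{lem-comparison}(ii) for the identity map $(F,M)\to(F,M')$. If $\cU$ is quasi-compact, then $M'$ is finitely generated. So $\Filt^M(\cX)$ agrees with some $\Filt^C(\cX)$ over each quasi-compact open substack of $\Grad^F(\cX)$, which gives the first statement.
\end{proof}

\section{Charts}

\subsection{Relations between graded points}

\begin{para}\label{par-strata}
Throughout this section, $\cX$ is a quasi-compact stack. By Hall and Rydh \cite[Proposition~8.2]{HR}, it has a finite stratification by locally closed substacks of the form $Y/\GL(n)$, with $Y$ a quasi-affine scheme. We fix such a stratification, and use it to control when two graded points have a common restriction.
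\end{para}

\begin{lemma}\label{lem-relations}
Let $(x,\varphi)$ and $(x,\psi)$ be geometric points of\/ $\Grad^F(\cX)$ and $\Grad^G(\cX)$ over the same point $x$.
\begin{enumerate}
\item There is a unique subspace $R(\varphi,\psi)\subset F\times G$ such that, for all linear maps $f\colon E\to F$ and $g\colon E\to G$,
\[
\varphi f=\psi g\quad\Longleftrightarrow\quad(f,g)(E)\subset R(\varphi,\psi)\ .
\]
\item If the face of $(x,\psi)$ is non-degenerate, then $\pr_1\colon R(\varphi,\psi)\to F$ is injective.
\item As the two points range over quasi-compact open substacks $\cU$ and $\cV$, the subspaces $R(\varphi,\psi)$ form a finite set $\cR(\cU,\cV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stratum $\mathcal Z$ containing $x$ carries the vector bundle associated with the standard representation of $\GL(n)$, and $\Aut(x)$ acts faithfully on its fibre. On this fibre, write $\varphi(t)=\sum_at^ap_a$ and $\psi(t)=\sum_bt^bq_b$, where $a\in F^\vee$, $b\in G^\vee$, and $p_a,q_b$ are the projections to the weight spaces. Then
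\[
(\varphi f)(t)-(\psi g)(t)=\sum_{a,b}(t^{af}-t^{bg})\,p_aq_b\ .
\]
Multiplying by $p_a$ on the left and by $q_b$ on the right isolates one term. So the sum vanishes if and only if $af=bg$ whenever $p_aq_b\neq0$. Hence (i) holds with
\[
R(\varphi,\psi)=\{(u,v)\mid a(u)=b(v)\text{ whenever }p_aq_b\neq0\}\ ,
\]
and uniqueness follows by taking $E=\Q$. If $(0,v)$ lies in this subspace, then $\psi v$ is trivial, which proves (ii).

For (iii), the immersion $\mathcal Z\to\cX$ preserves automorphism groups, so $T_F$ acts on the pullback of our vector bundle to $\cU\times_\cX\mathcal Z$. This stack is quasi-compact, so only finitely many weights $a$ occur. The same holds for the weights $b$. There are finitely many strata, so all the subspaces $R(\varphi,\psi)$ are cut out by subsets of one finite set of equations.
\end{proof}

\begin{para}[Remark]
We write $f^*(\cU)$ for the image of $\cU$ on underlying topological spaces. Two sets $f^*(\cU)$ and $g^*(\cV)$ meet if and only if there are geometric points $(x,\varphi)$ of $\cU$ and $(x,\psi)$ of $\cV$, over the same $x$, with $\varphi f=\psi g$. Indeed, two geometric points with the same image become isomorphic after a field extension, and one can transport $\psi$ along the isomorphism. We use this without further mention.
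\end{para}

\subsection{Atlases}\label{sec-atlases}

\begin{para}[Charts]
A \emph{chart} is a triple $(F,\alpha,\cU)$, where $(F,\alpha)$ is a non-degenerate face and $\cU\subset\cX_\alpha$ is a non-empty, connected, quasi-compact open substack. Its dimension is $\dim F$. Since $\cX_\alpha$ is connected and locally noetherian, each of its quasi-compact subsets lies in a chart.

Given a hyperplane arrangement $\Phi$ in $F$, we call a linear map $E\to F$ \emph{generic} if its image lies in no hyperplane of $\Phi$.
\end{para}

\begin{lemma}\label{lem-overlaps}
Let $\cU\subset\Grad^F(\cX)$ be a quasi-compact open substack, and let $(G,\beta,\cV)$ be a chart. There are only finitely many linear maps $h\colon F\to G$ such that $h^*(\cV)$ meets $\cU$. In particular, $\Hom(\alpha,\beta)$ is finite whenever $\cX_\alpha$ is quasi-compact and $\beta$ is non-degenerate.
\end{lemma}

\begin{proof}
The graph of such an $h$ lies in some $R\in\cR(\cU,\cV)$, and equals $R$ by Lemma~\ref{lem-relations}(ii). For the last statement, take $\cU=\cX_\alpha$.
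\end{proof}

\begin{lemma}\label{lem-cover}
There are finitely many charts $(F_i,\alpha_i,\cU_i)$ such that, for every $E$, the sets $g^*(\cU_i)$, for all $i$ and all linear maps $g\colon E\to F_i$, cover $\Grad^E(\cX)$.
\end{lemma}

\begin{proof}
Let $Y/\GL(n)$ be a stratum, and let $T\subset\GL(n)$ be the diagonal torus. For $y\in Y$, let $A_y\subset\Z^n$ be the subgroup generated by the degrees of the $T$-homogeneous functions on $Y$ that do not vanish at $y$. Since $Y$ is quasi-affine, the stabilizer of $y$ in $T$ is the common kernel of the characters in $A_y$.

If $y$ lies in the closure of a point $\eta$, then $A_y\subset A_\eta$. Equality holds on a dense open subset of this closure, because $A_\eta$ is finitely generated. By noetherian induction, only finitely many groups $A_y$ occur.

For each such group $A$, put $F=A^\perp\subset\Q^n$. The fixed scheme $Y^{T_F}$ is quasi-compact and maps to non-degenerate components of $\Grad^F(\cX)$. Cover its image by finitely many charts, and do this for every stratum.

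A geometric point of $\Grad^E(\cX)$ over our stratum is isomorphic to one given by a point $y$ of $Y$ and a homomorphism $T_E\to T$ fixing $y$. This homomorphism is a linear map $g\colon E\to A_y^\perp$, so the point lies in the image of one of our charts under $g^*$.
\end{proof}

\begin{lemma}\label{lem-atlas}
Let $\mathcal C$ be a collection of charts such that every chart is contained in a member of $\mathcal C$. Equip each member $(F,\alpha,\cU)$ with a hyperplane arrangement in $F$.

Then there are finitely many members $(F_i,\alpha_i,\cU_i)$ of $\mathcal C$ such that, for every $E$, the sets $g^*(\cU_i)$ with $g\colon E\to F_i$ generic cover $\Grad^E(\cX)$.
\end{lemma}

We call such a finite family an \emph{atlas} from $\mathcal C$.

\begin{proof}
Start with members of $\mathcal C$ containing the charts of Lemma~\ref{lem-cover}. Whenever $(F,\alpha,\cU)$ has been chosen and $H$ is a hyperplane of its arrangement, also choose a member of $\mathcal C$ containing the image of $\cU$ in $\cX_{\alpha|_H}$. The dimension drops at each step, so finitely many charts are chosen in total.

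Given a point of $\Grad^E(\cX)$, choose a set $g^*(\cU_i)$ containing it with $\dim F_i$ minimal. Then $g$ is generic, since otherwise it would factor through a hyperplane $H$ as above.
\end{proof}

\section{Main results}

\subsection{The constancy theorem}

\begin{para}
We first prove constancy over a quasi-compact open substack of the stack of graded points. Part (iii), which controls closures, is the key to the finiteness theorem.
\end{para}

\begin{theorem}\label{thm-constancy}
Let $\cX$ be any stack, and let $\cU\subset\Grad^F(\cX)$ be a quasi-compact open substack. There is a hyperplane arrangement $\Phi$ in $F$ such that the following hold for every generic map $f\colon E\to F$.
\begin{enumerate}
\item The morphism $f^*$ maps $\cU$ isomorphically onto an open substack $\cV\subset\Grad^E(\cX)$.
\item For every order $N$ on $E^\vee$, the set $\{w\in W(\cU)\mid wf\in N\}$ generates an order $M$, and $\cU_M^+\to\cV_N^+$ is an isomorphism. If $E=\Q$ and $f(1)$ lies in the closed chamber $C$ of\/ $\Phi$, then $\cU_{C^\vee}^+\to\cV_{\Q_{\geq0}}^+$ is also an isomorphism.
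\end{enumerate}
If $\cX$ is quasi-compact, one can choose $\Phi$ and a quasi-compact open substack $\cU'\supset\cU$ such that \textnormal{(i)} and \textnormal{(ii)} also hold for $\cU'$, and the following holds for every generic $f$.
\begin{enumerate}[resume]
\item The closure of\/ $\cV$ lies in $f^*(\cU')$. In particular, if\/ $\cU$ is a connected component, then so is $\cV$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we may replace $\cX$ by a quasi-compact open substack containing the image of $\cU$. Let $\Phi$ consist of the hyperplanes $w^\perp$ for $w\in W(\cU)$ and, for each $R\in\cR(\cU,\cU)$ not containing the diagonal, of one hyperplane containing $\{v\mid(v,v)\in R\}$.

Let $f$ be generic. Then $f^*|_\cU$ is étale by Lemma~\ref{lem-comparison}(i). Suppose that $(x,\varphi)$ and $(x,\psi)$ lie in $\cU$ and that $\varphi f=\psi f$. Then $(f,f)(E)\subset R(\varphi,\psi)$. By genericity, $R(\varphi,\psi)$ contains the diagonal, so $\varphi=\psi$. Thus $f^*|_\cU$ is an étale morphism between stacks representable over $\cX$, and it is injective on geometric points in each geometric fibre over $\cX$. It is therefore an open immersion.

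For (ii), each of the given generators $w$ satisfies $wf\in N\setminus\{0\}$, and hence so does every non-trivial non-negative combination of them. So $M$ is an order, $f$ is strict, and Lemma~\ref{lem-comparison}(ii) applies. The lemma also applies to $f\colon(\Q,\Q_{\geq0})\to(F,C^\vee)$, because $f(1)$ is interior to $C$ and no $w\in W(\cU)$ changes sign on $C$.

For (iii), equip every chart with an arrangement as in (i), and choose an atlas $(F_i,\alpha_i,\cU_i)$. The sets $g^*(\cU_i)$ with $g$ generic then form an \emph{open} cover of $\Grad^E(\cX)$. By Lemma~\ref{lem-overlaps}, there are finitely many pairs $(i,h)$, with $h\colon F\to F_i$ an arbitrary linear map, such that $h^*(\cU_i)$ meets $\cU$. Let $\cU'$ be a quasi-compact open substack containing $\cU$ and all these sets $h^*(\cU_i)$. Take the arrangement constructed above for $\cU'$. For every $i$ and every $R\in\cR(\cU,\cU_i)$ with $\pr_1(R)\neq F$, add to it a hyperplane containing $\pr_1(R)$.

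Let $f$ be generic, and let $p$ lie in the closure of $\cV$. Choose an open set $g^*(\cU_i)$ containing $p$. It meets $\cV$, so $\varphi f=\psi g$ for some $(x,\varphi)$ in $\cU$ and $(x,\psi)$ in $\cU_i$. The projection of $R(\varphi,\psi)$ to $F$ contains $f(E)$, so it is all of $F$ by genericity. By Lemma~\ref{lem-relations}(ii), $R(\varphi,\psi)$ is the graph of a linear map $h\colon F\to F_i$. We then have $\varphi=\psi h$ and $g=hf$. Hence $h^*(\cU_i)$ meets $\cU$, and
\[
p\in g^*(\cU_i)=f^*(h^*(\cU_i))\subset f^*(\cU')\ .
\]
Finally, if $\cU$ is closed, then $\cV$ is closed in $f^*(\cU')\simeq\cU'$, so it is closed in $\Grad^E(\cX)$.
\end{proof}

\begin{theorem}\label{thm-global}
Let $\cX$ be any stack, and let $(F,\alpha)$ be a special face. Let $\lambda\in F$ be a vector such that the morphism $\alpha\lambda\to\alpha$ is the special face closure, where we view $\lambda$ as a map $\Q\to F$. Then the weights $w\in W(\cX_\alpha)$ with $w(\lambda)>0$ generate an order $M$, and
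\[
\cX_\alpha\simto\cX_{\alpha\lambda}\ ,\qquad
(\cX_\alpha)_M^+\simto(\cX_{\alpha\lambda})_{\Q_{\geq0}}^+\ .
\]
In particular, the components of the stacks of graded and filtered points indexed by $\lambda$ depend only on $\alpha$ and on the signs of the tangent weights at $\lambda$.
\end{theorem}

\begin{proof}
The first isomorphism was recalled in \S\ref{par-faces}. By \cite[Lemma~5.3.6]{BHIK}, which has no finiteness hypothesis, the restriction of $\alpha$ to $w^\perp$ is special for each $w\in W(\cX_\alpha)$. By the universal property of the special face closure, no such $w$ vanishes on $\lambda$. Now apply Lemma~\ref{lem-comparison}(ii) with $\cU=\cX_\alpha$.
\end{proof}

\subsection{The finiteness theorem}

\begin{para}
We now state our principal result. Its proof, given in \S\ref{proof-finiteness}, uses a criterion for the quasi-compactness of a single component.
\end{para}

\begin{theorem}\label{thm-finiteness}
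Let $\cX$ be any quasi-compact stack.
\begin{enumerate}
\item There are only finitely many special faces $\alpha$ with $\cX_\alpha$ quasi-compact, finitely many special cones $\sigma$ with $\cX_\sigma^+$ quasi-compact, and finitely many morphisms between them.
\item There is a finite list of quasi-compact stacks over $\cX$ with the following property. For every $E$ and every order $N$ on $E^\vee$, each irreducible component of\/ $\Grad^E(\cX)$ or $\Filt^N(\cX)$ has an open neighbourhood isomorphic over $\cX$ to a stack on the list. In particular, these irreducible components are quasi-compact and, with their reduced structures, have finitely many isomorphism types.
\end{enumerate}
\end{theorem}

\begin{para}[Infinite monodromy]\label{par-monodromy}
We say that a face $(F,\alpha)$ has \emph{infinite monodromy} if there are a morphism $g\colon\alpha\to\beta$ to a special face and an element $\gamma\in\Aut(\beta)$ such that the set $\{\gamma^ng\mid n\in\Z\}$ is infinite. Since $\Hom(\alpha,\beta)=\Hom(\alpha^{\mathrm{sp}},\beta)$, this holds for $\alpha$ if and only if it holds for $\alpha^{\mathrm{sp}}$.

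In this situation, the vectors $v\in F$ for which $g(v)$ has a finite orbit under $\gamma$ form a proper subspace of $F$. Choose a hyperplane $H_\alpha$ containing it. Then $\alpha f$ has infinite monodromy for every $f\colon E\to F$ whose image is not contained in $H_\alpha$.
\end{para}

\begin{theorem}\label{thm-monodromy}
Let $\cX$ be a quasi-compact stack, and let $\alpha$ be a face. Then $\cX_\alpha$ fails to be quasi-compact if and only if $\alpha$ has infinite monodromy.
\end{theorem}

\begin{proof}
If $\alpha$ has infinite monodromy, then $\cX_\alpha$ is not quasi-compact, by Lemma~\ref{lem-overlaps}.

Suppose that the converse fails. The special face closure of a counterexample is a counterexample, and the dimensions of non-degenerate faces are bounded, by Lemma~\ref{lem-cover}. So we may choose a counterexample $\alpha$ that is special and has maximal dimension $d$ among non-degenerate counterexamples. Consider the following charts and arrangements:
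\begin{enumerate}[label=(\alph*)]
\item charts $(G,\beta,\cX_\beta)$ that are whole components, each with an arrangement as in Theorem~\ref{thm-constancy}(iii);
\item charts $(G,\beta,\cV)$ such that $\beta$ has infinite monodromy, with the arrangement $\{H_\beta\}$;
\item all other charts of dimension at most $d$, with the empty arrangement.
\end{enumerate}
By the maximality of $d$, every chart is contained in one of these. Choose an atlas $(F_i,\alpha_i,\cU_i)$ from this collection.

Suppose that $g$ is generic and that $g^*(\cU_i)$ meets $\cX_\alpha$, so that $\alpha=\alpha_ig$. If the chart has type (a), then $\cX_\alpha\simeq\cU_i$ is quasi-compact. If it has type (b), then $\alpha$ has infinite monodromy. Both are excluded, so $\dim F_i\leq d$. Since $g$ is injective, it is an isomorphism $\alpha\to\alpha_i$.

Thus $\cX_\alpha$ is covered by the quasi-compact sets $g^*(\cU_i)$, with $g\colon\alpha\to\alpha_i$ an isomorphism. As $\cX_\alpha$ is not quasi-compact, there are infinitely many such pairs $(i,g)$. So $\Aut(\alpha)$ is an infinite subgroup of $\GL(d,\Z)$. The kernel of reduction modulo $3$ is torsion-free of finite index in $\GL(d,\Z)$, so $\Aut(\alpha)$ contains an element of infinite order. Hence $\alpha$ has infinite monodromy, a contradiction.
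\end{proof}

\begin{para}[Proof of Theorem~\ref{thm-finiteness}]\label{proof-finiteness}
For (i), Theorem~\ref{thm-monodromy} shows that every chart is contained in one of type (a) or (b) above. Choose an atlas $(F_i,\alpha_i,\cU_i)$ from these two types.

Let $\alpha$ be special, with $\cX_\alpha$ quasi-compact. Then $\alpha=\alpha_ig$ for some $i$ and some generic $g$. The chart cannot have type (b), since $\alpha$ does not have infinite monodromy. So it has type (a), and $g^*\colon\cX_{\alpha_i}\to\cX_\alpha$ is an isomorphism by Theorem~\ref{thm-constancy}. Since $\alpha$ is special, $g$ is invertible. Hence $\alpha$ is isomorphic to one of the finitely many $\alpha_i$.

Let $\sigma=(C,\alpha)$ be a special cone with $\cX_\sigma^+$ quasi-compact. Then $\cX_\alpha=\gr(\cX_\sigma^+)$ is quasi-compact, so $W(\cX_\alpha)$ is finite. By Theorem~\ref{thm-algebraic} and the definition of a special cone, $C^\vee$ is generated by a subset of $W(\cX_\alpha)$. So there are finitely many such cones. A morphism of cones is determined by the underlying morphism of faces, and there are finitely many of these by Lemma~\ref{lem-overlaps}.

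For (ii), it suffices to treat $\Filt^N(\cX)$, since $N=\{0\}$ is allowed. Equip every chart with an arrangement and a substack $\cU'$ as in Theorem~\ref{thm-constancy}(iii), and choose an atlas $(F_i,\alpha_i,\cU_i)$. Our list consists of the stacks $(\cU_i')_M^+$, where $M$ is an order generated by a subset of $W(\cU_i')$. The list is finite, and its members are quasi-compact by \S\ref{par-cones}(a).

Let $Z$ be an irreducible component of $\Filt^N(\cX)$. The irreducible set $\gr(Z)$ meets an open set $g^*(\cU_i)$ with $g$ generic, so it lies in the closure of this open set. By Theorem~\ref{thm-constancy}(iii), it lies in $g^*(\cU_i')$. Therefore $Z$ lies in the open substack $(g^*(\cU_i'))_N^+$, which is isomorphic over $\cX$ to a stack on the list by Theorem~\ref{thm-constancy}(ii).\qed
\end{para}

\begin{corollary}\label{cor-converse}
For a quasi-compact stack $\cX$, the following are equivalent.
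\begin{enumerate}
\item The stack $\cX$ has quasi-compact graded points.
\item Every connected component of\/ $\Grad(\cX)$ has finitely many irreducible components.
\item There are finitely many special faces, and finitely many morphisms between them.
\item Every automorphism of a special face has finite order.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (i) means that every $\cX_\alpha$ is quasi-compact. It implies (iii) by Theorem~\ref{thm-finiteness}(i). Clearly (iii) implies (iv), and (iv) implies (i) by Theorem~\ref{thm-monodromy}.

By Theorem~\ref{thm-finiteness}(ii), condition (ii) says that $\cX_\alpha$ is quasi-compact for all faces $(\Q,\alpha)$. This is equivalent to (i), because a face with infinite monodromy restricts to a line with infinite monodromy, by \S\ref{par-monodromy}.
\end{proof}

\subsection{Hall categories and associativity}

\begin{para}[Lexicographic orders]
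Let $E\subset F$ be a subspace, let $M_1$ be an order on $E^\vee$, and let $M_2$ be an order on $F^\vee$ contained in $E^\perp$. Define an order on $F^\vee$ by
\[
M_1\uparrow M_2=M_2\cup\{w\in F^\vee\mid w|_E\in M_1\setminus\{0\}\}\ .
\]
It is usually not finitely generated, even if $M_1$ and $M_2$ are. Since $M_2\subset E^\perp$, the inclusion of $E$ induces a morphism $\Filt^{M_2}(\cX)\to\Grad^E(\cX)$.
\end{para}

\begin{theorem}\label{thm-assoc}
For any stack $\cX$, there is a canonical isomorphism
\[
\Filt^{M_1\uparrow M_2}(\cX)\simto\Filt^{M_1}(\cX)\times_{\Grad^E(\cX)}\Filt^{M_2}(\cX)\ .
\]
Under it, $\mathrm{ev}_1$ is computed on the first factor and\/ $\gr$ on the second.
\end{theorem}

\begin{proof}
Fix an affine $S$-scheme $\Spec B$. For a lattice $L$ and a submonoid $P\subset L$, put $\Theta(L,P)=\Spec B[P]/\Spec B[L]$. By descent, the groupoid $\cX(\Theta(L,P))$ of $S$-morphisms is a finite limit of the groupoids $\cX(\Spec B[P\times L^j])$ for $j=0,1,2$. Since $\cX$ is locally of finite presentation over $S$, its formation commutes with filtered unions of monoids $P$. Hence, for every order $M$ on $F^\vee$,
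\[
\Filt^M(\cX)(B)\simeq\operatorname*{colim}_{L}\ \cX(\Theta(L,M\cap L))\ ,
\]
where $L$ runs over the lattices of full rank in $F^\vee$. Indeed, for finitely generated $M$ this is the definition in \cite[\S5.1.5]{BHIK}, and the general case follows by taking unions.

Fix $L$, let $L_1$ be its image in $E^\vee$, and put
\[
L_2=L\cap E^\perp\ ,\qquad P_2=L\cap M_2\ ,\qquad I=\{w\in L\mid w|_E\in M_1\setminus\{0\}\}\ .
\]
The set $I$ is an ideal in both of the monoids $P=P_2\sqcup I=L\cap(M_1\uparrow M_2)$ and $P_1=L_2\sqcup I$. Therefore
\[
B[P]=B[P_1]\times_{B[L_2]}B[P_2]\ ,
\]
where $B[P_1]\to B[L_2]$ is the surjection that kills $I$. The same holds after multiplying all four monoids by $L^j$.

By Alper, Hall, Halpern-Leistner and Rydh \cite[Theorem~1.8]{AHHR}, the spectrum of a fibre product of rings along a surjection is a pushout in the $2$-category of quasi-separated algebraic stacks. Applying this to morphisms to $\cX$ and to $S$, and taking the limit over $j$, we obtain
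\[
\cX(\Theta(L,P))\simeq\cX(\Theta(L,P_1))\times_{\cX(\Theta(L,L_2))}\cX(\Theta(L,P_2))\ .
\]
As $L\to L_1$ splits and has kernel $L_2$, the natural morphisms
\[
\Theta(L_1,M_1\cap L_1)\longrightarrow\Theta(L,P_1)\ ,\qquad\Theta(L_1,\{0\})\longrightarrow\Theta(L,L_2)
\]
are isomorphisms. Taking the colimit over $L$ gives the stated isomorphism. The last assertion holds because the point $1$ of $\Theta(L,P)$ comes from $\Theta(L,P_1)$, and the closed substack $\Theta(L,\{0\})$ comes from $\Theta(L,P_2)$.
\end{proof}

\begin{para}[The Hall category]
We can now define the extended Hall category of an arbitrary stack. Its objects are the special faces. A morphism $(E,\alpha)\to(F,\beta)$ is a morphism of faces $E\hookrightarrow F$, together with an order $M\subset E^\perp$ generated by a subset of $W(\cX_\beta)$. The composite of $M_1$ and $M_2$ is the order generated by those tangent weights of the last face that lie in $M_1\uparrow M_2$. Composition is associative, because $\uparrow$ is associative and a tangent weight restricts on a subface to a tangent weight or to zero.

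By Theorems~\ref{thm-algebraic} and~\ref{thm-assoc}, the assignment
\[
M\longmapsto\bigl(\cX_\beta\longleftarrow(\cX_\beta)_M^+\longrightarrow\cX_\alpha\bigr)
\]
takes composition of morphisms to composition of spans.

Suppose that $\cX$ has finite cotangent weights. By \cite[Theorem~5.4.5]{BHIK}, the special cones spanning $\beta$ are then the duals of the orders generated by subsets of $W(\cX_\beta)$. Moreover, $w$ lies in $C_1^\vee\uparrow C_2^\vee$ if and only if, for every interior point $v$ of $C_1$ and every $v'\in C_2$, we have $w(v+\varepsilon v')\geq0$ for small $\varepsilon>0$. So we recover the category of \cite[\S6.3.3]{BHIK} and the associativity theorem \cite[Theorem~6.3.6]{BHIK}.
\end{para}

\section{Applications}

\subsection{Smooth stacks}

\begin{para}
When the connected components of the stacks of graded points are irreducible, Theorem~\ref{thm-finiteness}(ii) forces them to be quasi-compact. We apply this to two classes of stacks. A stack over $\mathbb C$ is \emph{rationally smooth} if it has a smooth cover by a rational homology manifold. For example, finite quotient singularities are allowed.
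\end{para}

\begin{theorem}\label{thm-smooth}
Let $\cY$ be a stack. Suppose either that $S$ is normal and $\cY$ is smooth over $S$, or that $S=\Spec\mathbb C$ and $\cY$ is rationally smooth.

Then $\cY$ has quasi-compact graded points, and so does every stack $\cX$ with a quasi-compact representable morphism to $\cY$. If such an $\cX$ is quasi-compact, then it has finitely many special faces and special cones, with finitely many morphisms between them.
\end{theorem}

\begin{proof}
We first show that $\Grad^F(\cY)$ is locally irreducible. In the smooth case, \S\ref{par-cones}(b) with $C=F$ shows that the cotangent complex of its derived version is a summand of $\mathrm{tot}^*\LL_{\cY/S}$. It is therefore perfect of Tor-amplitude in $[0,1]$. So $\Grad^F(\cY)$ is smooth over $S$, and hence normal.

In the rationally smooth case, we may assume that $\cY$ is quasi-compact. By \cite[Lemma~4.4.6]{HL}, there is a smooth cover $Y/T\to\cY$, with $Y$ affine and $T$ a torus, that induces a smooth cover on $\Grad^F$. Thus $\Grad^F(\cY)$ has a smooth cover by fixed loci of subtori in the rationally smooth scheme $Y$. By Brion \cite[Theorem~1.1 and Proposition~A1]{Br}, such fixed loci are rationally smooth, and rationally smooth varieties are locally irreducible.

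In both cases, each $\cY_\beta$ is therefore irreducible. For a quasi-compact open substack $\cY'\subset\cY$, the stack $\cY_\beta\times_\cY\cY'$ is empty or an irreducible component of $\Grad^F(\cY')$. It is quasi-compact by Theorem~\ref{thm-finiteness}(ii). So $\cY$ has quasi-compact graded points.

The morphism $\Grad^F(\cX)\to\Grad^F(\cY)$ is quasi-compact by \cite[Lemma~3.1.8]{BHIK}. Hence each $\cX_\alpha$ is quasi-compact over $\cY$, and so also over $\cX$. The last statement follows from Theorem~\ref{thm-finiteness}(i).
\end{proof}

\subsection{Real filtrations}

\begin{para}
Let $K$ be a closed convex cone spanning a finite-dimensional real vector space $V$. In \cite[\S7.2.7]{BHIK}, the functor $\Filt^K(\cX)$ is defined as the colimit of the stacks $\Filt^C(\cX)$ over all linear maps $K\to C_{\mathbb R}$, with $C$ a rational polyhedral cone. Its algebraicity is proved in \cite[Theorem~7.2.12]{BHIK} when every quasi-compact open substack of $\cX$ has finite cotangent weights. That assumption is not needed.
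\end{para}

\begin{theorem}\label{thm-real}
For every stack $\cX$ and every such cone $K$, the functor $\Filt^K(\cX)$ is a stack as in \S\ref{conventions}.
\end{theorem}

\begin{proof}
If $C$ spans $F$, a map $K\to C_{\mathbb R}$ is the same as a $\Q$-linear map $j\colon F^\vee\to V^\vee$ with $j(C^\vee)\subset K^\vee$. Since $K^\vee$ contains no line, we may factor $j$ through its image, equipped with the order $j(C^\vee)$. This factorization is universal, so the injective maps $j$ are cofinal. Thus
\[
\Filt^K(\cX)\simeq\operatorname*{colim}_{F^\vee\subset V^\vee}\Filt^{F^\vee\cap K^\vee}(\cX)\ ,
\]
where the colimit runs over finite-dimensional $\Q$-subspaces. Each term is a stack by Theorem~\ref{thm-algebraic}.

An inclusion $F^\vee\subset E^\vee$ of such subspaces is dual to a surjection $f\colon E\to F$, so $f^*$ is an open and closed immersion on graded points. Lemma~\ref{lem-comparison}(ii) applies with $\cU=\Grad^F(\cX)$, $M=F^\vee\cap K^\vee$ and $N=E^\vee\cap K^\vee$. It shows that the transition morphisms are open and closed immersions, and the theorem follows.
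\end{proof}

\subsection{The total number of special faces}

\begin{para}
Finally, we count all special faces, including those with infinite monodromy. The \emph{rank} of a geometric stabilizer is the dimension of its maximal tori.
\end{para}

\begin{theorem}\label{thm-rank-two}
Let $\cX$ be a quasi-compact stack. If its stabilizers have rank at most one, then it has quasi-compact graded points. If they have rank at most two, then it has finitely many special faces.
\end{theorem}

\begin{proof}
The first statement follows from Corollary~\ref{cor-converse}, since $\GL(1,\Z)$ is finite.

For the second, take charts $(F_i,\alpha_i,\cU_i)$ as in Lemma~\ref{lem-cover}. Every non-degenerate face has dimension at most two. Those of dimension two are isomorphic to some $\alpha_i$, and those of dimension zero correspond to the components of $\cX$. It remains to count the special faces of dimension one.

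By merging and enlarging charts, we may assume that the $\alpha_i$ are pairwise non-isomorphic. If $\dim F_i=2$, then $\cX_{\alpha_i}$ is covered by the translates of $\cU_i$ under $\Gamma_i=\Aut(\alpha_i)$. Since $\cX_{\alpha_i}$ is connected, $\Gamma_i$ is generated by those $\gamma$ for which $\gamma^*(\cU_i)$ meets $\cU_i$. So $\Gamma_i$ is finitely generated, by Lemma~\ref{lem-overlaps}.

Let $\beta$ be a special face of dimension one. After discarding finitely many faces, we may assume that $\beta$ is isomorphic neither to any $\alpha_i$, nor to the restriction of any $\alpha_i$ to a line of the form $w^\perp$ with $w\in W(\cU_i)$, or $\pr_1(R)$ with $R\in\cR(\cU_i,\cU_j)$. For every morphism $g\colon\beta\to\alpha_i$, we then have $\dim F_i=2$. Lemma~\ref{lem-comparison}(i), applied to $\cU_i$ and the maps $\gamma g$ for $\gamma\in\Gamma_i$, shows that $g^*\colon\cX_{\alpha_i}\to\cX_\beta$ is étale. The images of these morphisms cover $\cX_\beta$.

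Let $g\colon\beta\to\alpha_i$ and $g'\colon\beta\to\alpha_j$ be morphisms, and suppose that $\varphi g=\psi g'$ for points $(x,\varphi)$ of $\cX_{\alpha_i}$ and $(x,\psi)$ of $\cX_{\alpha_j}$. We claim that there is an isomorphism $h\colon\alpha_i\to\alpha_j$ with
\[
\varphi=\psi h\ ,\qquad g'=hg\ .
\]
After translating by $\Gamma_i$ and $\Gamma_j$, we may assume that the points lie in $\cU_i$ and $\cU_j$. The subspace $\pr_1(R(\varphi,\psi))$ contains the image of $g$ and differs from it, so it is all of $F_i$. Thus $R(\varphi,\psi)$ is the graph of a map $h$ satisfying both equations. It is invertible, since $\alpha_i$ is non-degenerate and the dimensions agree.

By the claim, the open images of the morphisms $g^*$ are pairwise equal or disjoint. As $\cX_\beta$ is connected, each $g^*$ is surjective. As $\beta$ is special, $g^*$ is not an isomorphism, so $\varphi g=\psi g$ for two distinct points over some $x$. By the claim again, $hg=g$ for some non-trivial $h\in\Gamma_i$.

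It remains to see that a finitely generated subgroup $\Gamma\subset\GL(2,\Z)$ has finitely many orbits of lines that are fixed pointwise by a non-trivial element of $\Gamma$. Such an element is a reflection or is unipotent. There are finitely many conjugacy classes of reflections, because $\Gamma$ is finitely generated and virtually free. The lines fixed by non-trivial unipotent elements form finitely many orbits, because a finitely generated Fuchsian group has finitely many cusps \cite[\S10.3]{Be}.
\end{proof}

\begin{theorem}\label{thm-example}
Let $k$ be an algebraically closed field. For $m=1,2$, there is an irreducible, normal, local complete intersection stack $\cX_m$ of finite type over $k$, with affine diagonal and good moduli space $(\mathbb P^2)^m$, whose stabilizers are tori of rank at most $m+1$, such that:
\begin{enumerate}
\item the stack $\cX_1$ is smooth apart from two ordinary double points, and does not have quasi-compact graded points;
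\item the connected components of\/ $\Grad(\cX_2)$ have infinitely many homeomorphism types, as do those of\/ $\Filt(\cX_2)$. In particular, $\cX_2$ has infinitely many special faces.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a line $\{\ell=0\}$ and a smooth conic $\{q=0\}$ in $\mathbb P^2$ that meet transversally at two points $p_0,p_1$, and let $D$ be their union. In the total space of $\mathcal O(1)\oplus\mathcal O(2)$, with fibre coordinates $y,z$, consider the threefold
\[
Y=\{yz=\ell q\}\ .
\]
It is irreducible and normal, and its only singularities are two ordinary double points, over $p_0$ and $p_1$. Let $\Gm$ act on $(y,z)$ with weights $(1,-1)$. Then $\cY=Y/\Gm$ has good moduli space $\mathbb P^2$, and its stabilizers are trivial or $\Gm$. The fixed scheme is $\{y=z=0\}\simeq D$, and the attractor $\{z=0\}$ is a line bundle over $D$.

Put $B_e=\mathbb P^2\setminus\{p_e\}$ for $e=0,1$. The invariant divisor $\{y=\ell=0\}$ is cut out by $y$ where $q\neq0$, and is empty where $\ell\neq0$. It therefore defines a line bundle $\mathcal L$ on the part of $\cY$ over $B_0\cap B_1$. After replacing $\mathcal L$ by its dual if necessary, its weight on the fixed scheme is $1$ along the line and $0$ along the conic.

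For $e\in\{0,1\}^m$, let $\cY_e\subset\cY^m$ be the preimage of $B_{e_1}\times\dots\times B_{e_m}$. Define $\cX_m$ by gluing the stacks $\cY_e\times\mathrm B\Gm$. The transition from $e$ to $e'$ tensors the line bundle classified by $\mathrm B\Gm$ with
\[
\bigotimes_{i\,:\,e_i\neq e_i'}\pr_i^*\mathcal L^{\otimes(e_i'-e_i)}\ .
\]
This is a $\Gm$-gerbe over $\cY^m$. The assertions about its singularities, diagonal, stabilizers and good moduli space can be checked locally on $(\mathbb P^2)^m$, where they follow from those for $\cY$.

Let $a\in\Z^m$ have positive entries with greatest common divisor $1$. The corresponding component of $\Grad(\cY^m)$ is $D^m\times\mathrm B\Gm^m$. We compute its preimage $\mathcal G_a$ in $\Grad(\cX_m)$. We have
\[
\Grad(\cY_e\times\mathrm B\Gm)=\Grad(\cY_e)\times\Z\times\mathrm B\Gm\ ,
\]
and the gluing translates the factor $\Z$ by the weight of the transition line bundle.

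Let $\widetilde D\to D$ be the $\Z$-torsor glued from trivial torsors on $D\cap B_0$ and $D\cap B_1$, using translation by $1$ on the line and by $0$ on the conic. It is an infinite chain of projective lines, and $1\in\Z$ shifts the chain by two steps. By the formula for the transitions, $\mathcal G_a$ is a gerbe over the $\Z$-torsor obtained from the $\Z^m$-torsor $\widetilde D^m\to D^m$ by the surjection $a\colon\Z^m\to\Z$. This torsor is the connected scheme
\[
Z_a=\widetilde D^m/\ker(a)\ .
\]
So $\mathcal G_a$ is a connected component of $\Grad(\cX_m)$, homeomorphic to $Z_a$. For $m=1$, it is homeomorphic to $\widetilde D$, which is not quasi-compact. This proves (i).

For (ii), take $a=(1,n)$ with $n\geq1$. Form the graph whose vertices are the irreducible components of $Z_a$, two being adjacent if they meet. Its vertex set is $\Z^2/\Z(2n,-2)$, and the ball of radius $r$ about any vertex is the image of a translate of $\{-r,\dots,r\}^2$. This ball has $(2r+1)^2$ vertices if and only if $r<n$. Hence the topological space of $\mathcal G_{(1,n)}$ determines $n$. The corresponding component of $\Filt(\cX_2)$ is a vector bundle over $\mathcal G_{(1,n)}$, so it has the same graph. Finally, every component of $\Grad(\cX_2)$ is isomorphic to the component of a special face, so there are infinitely many special faces.
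\end{proof}

\begin{para}[A shifted symplectic example]
The same failure occurs in the setting of Donaldson--Thomas theory. Take $k=\mathbb C$, and let $\mathcal N$ be the classical truncation of the $(-1)$-shifted cotangent stack of $\cX_2$. It is affine over $\cX_2$, so it has a good moduli space. Scaling the fibres contracts $\Grad^F(\mathcal N)$ onto $\Grad^F(\cX_2)$. So the two stacks have the same faces, and $(\cX_2)_\alpha$ is a retract of $\mathcal N_\alpha$, functorially in $\alpha$. A retract of an isomorphism is an isomorphism, so every special face of $\cX_2$ is special for $\mathcal N$. Hence $\mathcal N$ has infinitely many special faces.
\end{para}

\end{document}
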